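\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\def\cA{\mathcal{A}}
\def\Bb{\bar{B}}
\def\dec{\mathrm{dec}}
\def\Sym{\mathrm{Sym}}
\def\ie{\emph{i.e.}}

\begin{document}
\title{On primes and divided powers in orbit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit algebra of a permutation group on an infinite set is a graded
commutative algebra whose Hilbert function counts the orbits on finite
subsets. Cameron conjectured that the constant function in degree one is a
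prime element of this algebra if the characteristic is zero and there are no
finite orbits. We prove this conjecture. We show that such an algebra is an
integrally closed domain in which every non-zero element of degree one is
prime, and that it is factorial if the group has no non-trivial smooth
characters. These results follow from a statement that holds over every
field: the functions on the finite subsets of an infinite set, taken up to
the removal of finitely many points, form a free divided power algebra.
\end{abstract}
\maketitle

\section{Introduction}

Many enumeration problems ask for the number of orbits of a permutation group
on finite subsets: partitions, words, necklaces, graphs and trees can all be
counted in this way. Cameron \cite{C81} attached a graded algebra to this
situation. Let $k$ be a field and let $G$ be a group of permutations of an
infinite set $\Omega$. The \emph{orbit algebra} $A(G)$ consists in degree $n$
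of the $G$-invariant $k$-valued functions on the $n$-element subsets of
$\Omega$, and its product is
\begin{equation} \label{eq:product}
(fg)(S) = \sum_{U \subset S} f(U)\, g(S \setminus U).
\end{equation}
The group is \emph{oligomorphic} if the number $o_n$ of its orbits on
$n$-element subsets is finite for all $n$, and then $o_n = \dim A(G)_n$.
Examples of orbit algebras are the ring of symmetric functions, the tensor
algebra with the shuffle product and the rings of polynomial invariants of
finite permutation groups.

Let $e \in A(G)_1$ be the constant function with value $1$. In characteristic
zero $e$ is not a zero divisor, and this explains why the sequence $(o_n)$ is
non-decreasing. Cameron made two conjectures for groups without finite orbits
and fields of characteristic zero (see \cite{C81,C98,C09}):
\begin{enumerate}
\item[(I)] The algebra $A(G)$ is an integral domain.
\item[(II)] The element $e$ is prime, \ie, $A(G)/eA(G)$ is an integral domain.
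\end{enumerate}
The second conjecture implies the first one, and it controls the differences
$o_n - o_{n-1}$. Both hold if $A(G)$ is a polynomial ring. This is the case
if the orbits have a good notion of connected components \cite{C97} and for
certain wreath products \cite{Gi}. Both also pass from a point stabilizer to
a transitive group \cite{C98}. If $o_n$ grows polynomially, then Falque and
Thi\'ery \cite{FT} describe $A(G)$ in terms of invariants of finite groups.
Pouzet \cite{P} proved (I) in general, with the help of Ramsey's theorem. To
the best of our knowledge (II) has remained open. The aim of this paper is to
prove it and to describe divisibility in $A(G)$.

The divided powers that we use in positive characteristic come from the
theory of commutative monoids in symmetric
sequences, or commutative shuffle algebras. The symmetric group $\Sigma_r$
permutes the summands of the $r$th tensor power of a reduced symmetric
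sequence freely, and Stover \cite{St} showed that invariants and coinvariants
agree there. Richter \cite{Ri} made this into a method for carrying arguments
from characteristic zero over to arbitrary ground rings. In particular she
proved that symmetrizing the product of a commutative shuffle algebra gives
a divided power algebra. Orbit algebras are symmetrizations of this kind. The
argument that we carry over is the classical one of Hopf and Leray for the
freeness of commutative Hopf algebras in characteristic zero (see \cite{MM},
and \cite{An,Sj} for Hopf algebras with divided powers). An orbit algebra
comes with no coproduct, but enough of one appears when we forget the group
and pass to germs.

Let $\Bb(\Omega)$ be the algebra of all functions on subsets of $\Omega$ of
bounded size, where two functions are identified if they agree after finitely
many points have been removed from $\Omega$. We show that over every field
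$$ \Bb(\Omega) \text{ is a free divided power algebra} $$
(Theorem \ref{thm:free}). If $G$ has no finite orbits, then $A(G)$ embeds
into $\Bb(\Omega)$, and in characteristic zero the embedding reflects
divisibility. We deduce that $A(G)$ is an integrally closed domain in which
every non-zero element of degree one is prime (Theorem \ref{thm:main}). This
proves (II). It also gives a new proof of (I), so we do not rely on
\cite{P}. In characteristic $p$ both conjectures hold for products of degree
less than $p$, and this range is optimal. For the numbers
$d_n = o_n - o_{n-1}$ we obtain
$$ d_{m+n} \geq d_m + d_n - 1 \quad \text{whenever } d_m, d_n > 0 $$
(Corollary \ref{cor:count}).

We then prove that in characteristic zero $A(G)$ has unique factorization
unless $G$ has a non-trivial smooth character (Theorem \ref{thm:ufd}). It
need not be a polynomial ring, even then. In the last section we show that
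$A(G)$ is itself a free divided power algebra if $G$ has enough invariant
types (Theorem \ref{thm:types}); this covers oligomorphic groups coming from
Ramsey classes. We also answer Cameron's question about the algebra of
two-graphs (Proposition \ref{prop:twographs}).

\section{Orbit algebras and commutative shuffle algebras}

We fix a field $k$ and an infinite set $\Omega$. Graded algebras are
non-negatively graded, they are commutative without signs and they have $k$
in degree zero. The projection to degree zero is denoted by $\varepsilon$.
The degree of an inhomogeneous element is the degree of its highest non-zero
component.

We view a symmetric sequence $\cA$ as a functor from finite sets and
bijections to $k$-vector spaces. It is a commutative shuffle algebra if there
are natural products $\cA(I) \otimes \cA(J) \ra \cA(I \sqcup J)$ that are
associative, commutative and unital. We always assume
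$\cA(\varnothing) = k$. A $\Sigma_m$-invariant element $f$ of
$\cA(\{1,\ldots,m\})$ determines an element $f_I \in \cA(I)$ for every set
$I$ with $m$ elements.

\begin{defn}
The \emph{symmetrization} of $\cA$ is the graded algebra
$\bigoplus_{m \geq 0} \cA(\{1,\ldots,m\})^{\Sigma_m}$ with the following
operations. For $f$ of degree $m$ and homogeneous $g$ we set
$$ (fg)_I = \sum_{J \subset I,\, |J| = m} f_J \cdot g_{I \setminus J},
\qquad
\gamma_r(f)_I = \sum_{\{I_1,\ldots,I_r\}} f_{I_1} \cdots f_{I_r}. $$
In the second formula $m$ is positive and the sum runs over the unordered
partitions of $I$ into $r$ blocks of size $m$.
\end{defn}

As $\Sigma_r$ acts freely on the ordered partitions, we have
$r!\gamma_r(f) = f^r$. Richter \cite[Theorem 2.3]{Ri} shows that the
$\gamma_r$ are \emph{divided powers}: $\gamma_0(f) = 1$, $\gamma_1(f) = f$
and
\begin{align*}
\gamma_r(f)\gamma_s(f) &= \binom{r+s}{r}\gamma_{r+s}(f), &
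\gamma_r(f+g) &= \sum_{i=0}^r \gamma_i(f)\gamma_{r-i}(g), \\
\gamma_r(hf) &= h^r\gamma_r(f), &
\gamma_r(\gamma_s(f)) &= \frac{(rs)!}{r!(s!)^r}\gamma_{rs}(f)
\quad (s \geq 1)
\end{align*}
for homogeneous $f,g$ of the same positive degree and homogeneous $h$. She
doubles the degrees and works with all of $\cA(\{1,\ldots,m\})$; the
invariants are closed under both operations.

Our shuffle algebras are algebras of functions. Let $X$ be a contravariant
functor from finite sets and injections to sets such that $X(\varnothing)$ is
a point. Then $I \mapsto k^{X(I)}$ is a commutative shuffle algebra with
$(f \cdot g)(x) = f(x|_I)g(x|_J)$, and we denote its symmetrization by
$B(X)$. Here are the examples that we need.

\begin{itemize}
\item
Let $X_\Omega(I)$ be the set of injective maps $I \ra \Omega$. We write
$B(\Omega)$ for $B(X_\Omega)$. Its elements are the functions on the finite
subsets of $\Omega$ that vanish on all sufficiently large subsets, and its
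product is \eqref{eq:product}.
\item
A group $G$ of permutations of $\Omega$ acts on $B(\Omega)$ by
$(\sigma f)(S) = f(\sigma^{-1}S)$, and
$$ A(G) = B(\Omega)^G = B(X_\Omega/G). $$
\item
Let $\Omega$ be the disjoint union of infinite sets
$\Omega_1,\ldots,\Omega_s$ with indicator functions $e_i \in B(\Omega)_1$,
and let $G = \prod_i \Sym(\Omega_i)$. The indicator functions of the orbits
on finite subsets are the products
$\gamma_{a_1}(e_1)\cdots\gamma_{a_s}(e_s)$, so these form a basis of $A(G)$.
\end{itemize}

For $Y \subset \Omega$, restriction to the finite subsets of $Y$ is a
surjective map $B(\Omega) \ra B(Y)$ of divided power algebras. We say that
two functions agree \emph{on $Y$} if they have the same restriction.

\begin{defn}
The \emph{algebra of germs} is the divided power algebra
$$ \Bb(\Omega) = \varinjlim_{F} B(\Omega \setminus F), $$
where $F$ runs over the finite subsets of $\Omega$. The germ of a function
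$f$ is denoted by $\bar{f}$.
\end{defn}

Permutations of $\Omega$ act on $\Bb(\Omega)$, and every germ has a
representative of the same degree. The hypothesis on finite orbits will only
be used through the following result.

\begin{lem}[Neumann \cite{N}] \label{lem:neumann}
If $G$ has no finite orbits, then for all finite subsets $S,F$ of $\Omega$
there is a $\sigma \in G$ with $\sigma S \cap F = \varnothing$.
\end{lem}

In particular an invariant function that vanishes on $\Omega \setminus F$ is
zero. Thus \emph{the map $A(G) \ra \Bb(\Omega)$ is injective if $G$ has no
finite orbits.}

\section{The algebra of germs is free}

\begin{defn}
Let $C$ be a graded divided power algebra.
\begin{itemize}
\item
The space of \emph{decomposables} $C^\dec$ is spanned by the elements $fg$
and $\gamma_r(f)$ with $f,g$ homogeneous of positive degree and $r \geq 2$.
\item
A \emph{minimal family of generators} is a family $(v_i)$ of homogeneous
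elements whose classes form a basis of $C_{>0}/C^\dec$.
\item
We call $C$ \emph{free} if for every such family the monomials
$\prod_i \gamma_{a_i}(v_i)$, with almost all $a_i$ equal to zero, form a
basis of $C$.
\end{itemize}
\end{defn}

\begin{thm} \label{thm:free}
For every infinite set $\Omega$ and every field $k$ the divided power algebra
$\Bb(\Omega)$ is free.
\end{thm}

The proof needs two ingredients: a criterion for freeness in terms of
derivations, and a supply of derivations.

\subsection{A criterion}
Let $\iota \colon C \ra C'$ be a map of graded divided power algebras. A
\emph{divided derivation} along $\iota$ is a linear map
$\partial \colon C \ra C'$ with
$$ \partial(fg) = \iota(f)\partial(g) + \partial(f)\iota(g)
\quad \text{and} \quad
\partial(\gamma_r(f)) = \iota(\gamma_{r-1}(f))\,\partial(f)
\text{ for } r \geq 1. $$

\begin{lem} \label{lem:criterion}
Assume that $\iota$ is injective, and that for every $d \geq 1$ every linear
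form $\varphi \colon C_d \ra k$ that vanishes on decomposables extends to a
divided derivation $C \ra C'$ of degree $-d$. Then $C$ is free.
\end{lem}
\begin{proof}
Let $(v_i)$ be a minimal family of generators. Let $\Gamma$ be the graded
algebra with a basis of formal monomials $\prod_i v_i^{[a_i]}$ and with
$v_i^{[a]}v_i^{[b]} = \binom{a+b}{a}v_i^{[a+b]}$. Sending $v_i^{[a]}$ to
$\gamma_a(v_i)$ defines a map of algebras $\theta \colon \Gamma \ra C$. The
divided power identities show that its image is closed under all $\gamma_r$.
By induction on the degree $\theta$ is therefore surjective.

Suppose that $\theta$ is not injective, and let $P$ be a non-zero homogeneous
element of minimal degree in its kernel. This degree is positive. Among the
generators that occur in $P$ choose one, $v$, of maximal degree $d$. Let
$\varphi$ be the linear form on $C_d$ that takes the value $1$ on $v$ and
vanishes on the decomposables and on the other generators of degree $d$. Let
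$\partial$ extend $\varphi$. Then $\partial(v) = 1$, and $\partial$ kills all
other generators that occur in $P$; for those of degree less than $d$ this
holds for degree reasons.

Write $P = \sum_{a \geq 0} P_a v^{[a]}$, where $v$ does not occur in the
$P_a$, and put $P' = \sum_{a \geq 1} P_a v^{[a-1]}$. Then
$$ 0 = \partial(\theta(P)) = \iota(\theta(P')), $$
so $P'$ is in the kernel of $\theta$. It is non-zero because $v$ occurs in
$P$, and its degree is smaller than that of $P$. This is a contradiction.
\end{proof}

The last step would fail for ordinary powers in characteristic $p$, where
$v^p$ has derivative zero.

\subsection{Derivations of germs}
For a finite subset $T$ of $\Omega$ and $f \in B(\Omega)$ we define
$D_T(f) \in \Bb(\Omega)$ as the germ of the function
$$ S \mapsto f(T \cup S), \qquad S \subset \Omega \setminus T. $$
The linear map $D_T$ lowers degrees by $|T|$, and
$$ D_\varnothing(f) = \bar{f}, \qquad \varepsilon(D_T(f)) = f(T). $$
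The case of a single point $T$ is related to the derivation that Cameron uses
for transitive extensions \cite{C98}.

\begin{lem} \label{lem:leibniz}
For all $f,g \in B(\Omega)$ we have
\begin{equation} \label{eq:leibniz}
D_T(fg) = \sum_{U \subset T} D_U(f)\, D_{T \setminus U}(g).
\end{equation}
If $f$ is homogeneous of positive degree, then
\begin{equation} \label{eq:chain}
D_T(\gamma_r(f)) = \sum_{\{T_1,\ldots,T_s\}}
D_{T_1}(f) \cdots D_{T_s}(f)\, \gamma_{r-s}(\bar{f}),
\end{equation}
where the sum runs over the unordered partitions of $T$ into $s$ non-empty
blocks with $0 \leq s \leq r$.
\end{lem}
\begin{proof}
We evaluate on a set $S$ that is disjoint from $T$. A subset of $T \cup S$ is
the same as a subset of $T$ together with a subset of $S$, and this gives
\eqref{eq:leibniz}.

Given an unordered partition of $T \cup S$ into $r$ blocks, the blocks that
meet $T$ induce a partition $\{T_1,\ldots,T_s\}$ of $T$. They have the form
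$T_j \cup S_j$ with disjoint, possibly empty, subsets $S_j$ of $S$. The
remaining $r-s$ blocks form an unordered partition of the rest of $S$. Every
choice of these data arises from exactly one partition of $T \cup S$, which
proves \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We apply Lemma \ref{lem:criterion} to the identity map of $\Bb(\Omega)$. Let
$\varphi$ be a linear form on $\Bb(\Omega)_d$, $d \geq 1$, that vanishes on
decomposables, and extend it by zero to the other degrees. Then
\begin{equation} \label{eq:phi}
\varphi(ab) = \varepsilon(a)\varphi(b) + \varphi(a)\varepsilon(b)
\end{equation}
for all germs $a,b$. If $a$ is homogeneous of positive degree, then
$\varphi(\gamma_j(a)) = 0$ for $j \neq 1$ and
$\varepsilon(\gamma_j(a)) = 0$ for $j \neq 0$. We define
$$ \partial \colon B(\Omega) \ra B(\Omega), \qquad
(\partial f)(T) = \varphi(D_T(f)). $$
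This map has degree $-d$, and in degree $d$ it sends $f$ to
$\varphi(\bar{f})$.

From \eqref{eq:leibniz} and \eqref{eq:phi} we obtain
$$ \partial(fg)(T) = \sum_{U \subset T}
\big( f(U)\,(\partial g)(T \setminus U) +
(\partial f)(U)\, g(T \setminus U) \big), $$
so $\partial$ is a derivation.

Next we apply $\varphi$ to \eqref{eq:chain} for $r \geq 1$. By \eqref{eq:phi}
we have to apply $\varphi$ to one factor of each summand and $\varepsilon$ to
the others. There are two cases.
\begin{itemize}
\item
If $\varphi$ is applied to $D_U(f)$ for a block $U$, then we only get a
contribution for $s = r$. The other blocks form a partition of
$T \setminus U$ into $r-1$ blocks, so these terms add up to
$$ \sum_{\varnothing \neq U \subset T}
(\partial f)(U)\, \gamma_{r-1}(f)(T \setminus U). $$
\item
If $\varphi$ is applied to $\gamma_{r-s}(\bar{f})$, then we only get a
contribution for $s = r-1$. These terms add up to
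$(\partial f)(\varnothing)\,\gamma_{r-1}(f)(T)$, which is the missing summand
for $U = \varnothing$.
\end{itemize}
Hence $\partial(\gamma_r(f)) = \gamma_{r-1}(f)\,\partial(f)$.

Finally, assume that $f$ vanishes on $\Omega \setminus F$. Then $D_T(f) = 0$
for all $T \subset \Omega \setminus F$, so $\partial f$ vanishes on
$\Omega \setminus F$ as well. Therefore $\partial$ induces a divided
derivation of $\Bb(\Omega)$ that extends $\varphi$.
\end{proof}

\begin{cor} \label{cor:poly}
There is a map of graded algebras $k[v_i] \ra \Bb(\Omega)$ from a polynomial
ring on homogeneous generators of positive degree that is bijective in all
degrees $N$ with $N! \neq 0$ in $k$. Any given non-zero element of
$\Bb(\Omega)_1$ can be taken as one of the $v_i$. In characteristic zero
$\Bb(\Omega)$ is a polynomial ring.
\end{cor}
\begin{proof}
There are no decomposables in degree one, so the given element belongs to a
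minimal family of generators $(v_i)$. The monomial $\prod_i v_i^{a_i}$ is sent
to $\prod_i a_i!\gamma_{a_i}(v_i)$, and in degree $N$ all $a_i$ are at most
$N$.
\end{proof}

\section{Cameron's conjecture}

\begin{thm} \label{thm:main}
Let $G$ be a group of permutations of $\Omega$ without finite orbits, and let
$\ell$ be a non-zero element of $A(G)_1$.
\begin{enumerate}
\item
If $k$ has characteristic zero, then $A(G)$ is an integrally closed domain
and $\ell$ is a prime element of $A(G)$.
\item
Let $k$ have characteristic $p > 0$ and let $f,g \in A(G)$ be non-zero and
homogeneous with $\deg f + \deg g < p$. Then $fg \neq 0$. If $\ell$ divides
$fg$ in $A(G)$, then it divides $f$ or $g$ in $A(G)$.
\end{enumerate}
\end{thm}

We do not assume that $G$ is oligomorphic. To deduce the theorem from
Corollary \ref{cor:poly} we have to get back from germs to invariant
functions. This is the purpose of the next two lemmata.

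\begin{lem} \label{lem:regular}
Let $g,h \in B(\Omega)$ with $\bar{g} \neq 0$ and $h \neq 0$, and assume that
$(\deg g + \deg h)! \neq 0$ in $k$. Then $gh \neq 0$.
\end{lem}
\begin{proof}
If $h(T) \neq 0$, then $D_T(h) \neq 0$. Hence we can choose a finite set $T$
that is minimal under inclusion with $D_T(h) \neq 0$. By \eqref{eq:leibniz}
we have
$$ D_T(gh) = \bar{g} \cdot D_T(h). $$
The two factors are non-zero and their degrees add up to at most
$\deg g + \deg h$. By Corollary \ref{cor:poly} the product of their highest
components is non-zero.
\end{proof}

In characteristic zero this lemma is Pouzet's theorem on the supports of zero
divisors \cite{P}, without his bound on the number of points that have to be
removed.

\begin{lem} \label{lem:descent}
Assume that $G$ has no finite orbits and let $f,g \in A(G)$ with $g \neq 0$.
Suppose that $\bar{f} = \bar{g}b$ for a germ $b$ of degree at most $n$, where
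$(\deg g + n)! \neq 0$ in $k$. Then $f = gh$ for some $h \in A(G)$.
\end{lem}
\begin{proof}
We view $gh = f$ as the system of linear equations
$$ \sum_{S \subset Z,\, |S| \leq n} g(Z \setminus S)\, h(S) = f(Z),
\qquad Z \subset \Omega \text{ finite}, $$
in the unknowns $h(S)$ with $|S| \leq n$. Let $h_0$ be a representative of
$b$ of degree at most $n$. Then $f = gh_0$ on $\Omega \setminus F$ for a
finite set $F$.

Let $Y \subset \Omega$ be finite, and use Lemma \ref{lem:neumann} to find a
$\sigma \in G$ with $\sigma Y \cap F = \varnothing$. As $f$ and $g$ are
invariant, $h(S) = h_0(\sigma S)$ solves all equations with $Z \subset Y$.
Thus every finite subsystem has a solution.

Consider the left-hand sides as elements of the vector space that has the
unknowns as a basis. By what we have just shown, sending each left-hand side
to its right-hand side is a well-defined linear form on their span. An
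extension of this form to the whole space is a solution $h$ of the whole
system.

We know that $\bar{g} \neq 0$, so by Lemma \ref{lem:regular} there is only
one solution. Since $G$ permutes the solutions, $h$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f,g \in A(G)$ be non-zero and homogeneous of degrees $m$ and $n$ with
$(m+n)! \neq 0$ in $k$. Their germs are non-zero. In degrees up to $m+n$ the
algebra $\Bb(\Omega)$ agrees with a polynomial ring in which $\bar{\ell}$ is
one of the variables. Hence $fg \neq 0$. If $\ell$ divides $fg$, then
$\bar{\ell}$ divides one of the two germs, say $\bar{f} = \bar{\ell}b$ with
$b$ of degree $m-1$. Lemma \ref{lem:descent} shows that $\ell$ divides $f$ in
$A(G)$. This proves (2).

In characteristic zero the argument applies to all $m$ and $n$. Primality of
a homogeneous ideal can be tested on homogeneous elements, so $A(G)$ is a
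domain and $\ell$ is prime. Let $f/g$ be an element of the field of fractions
of $A(G)$ that is integral over $A(G)$. The polynomial ring $\Bb(\Omega)$ is
integrally closed, so it contains $\bar{f}/\bar{g}$. By Lemma
\ref{lem:descent} the element $f/g$ lies in $A(G)$.
\end{proof}

\begin{cor}
In characteristic zero $e$ is prime in $A(G)$ if and only if $G$ has no
finite orbits.
\end{cor}
\begin{proof}
One direction is the case $\ell = e$ of the theorem. The indicator function
of a finite orbit is a nilpotent element of $A(G)_1$, and it is not a
multiple of $e$ because $\Omega$ is infinite.
\end{proof}

The following consequence for the numbers of orbits was one of Cameron's
reasons for making the conjecture.

\begin{cor} \label{cor:count}
Let $G$ be oligomorphic without finite orbits and put $d_n = o_n - o_{n-1}$
for $n \geq 1$. If $d_m$ and $d_n$ are positive, then
$$ d_{m+n} \geq d_m + d_n - 1. $$
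In particular the set of all $n$ with $o_n > o_{n-1}$ is closed under
addition. If it contains two coprime numbers, then $(o_n)$ is eventually
strictly increasing.
\end{cor}
\begin{proof}
Take $k = \C$. The graded domain $R = A(G)/eA(G)$ has $\dim R_n = d_n$. The
kernel of the multiplication $R_m \otimes R_n \ra R_{m+n}$ contains no tensor
of rank one. Its projectivization therefore misses the Segre variety, which
has dimension $d_m + d_n - 2$. Hence the kernel has codimension at least
$d_m + d_n - 1$.
\end{proof}

\begin{rem}
The range in characteristic $p$ cannot be improved. For
$G = \Sym(\Omega_1) \times \Sym(\Omega_2)$ we have
$e_1\gamma_{p-1}(e_1) = 0$, and neither factor is divisible by
$e = e_1 + e_2$.
\end{rem}

\begin{rem}
Pouzet proves (I) more generally for relational structures in which every
finite substructure has copies avoiding any given finite set. Here invariant
functions are replaced by functions of the isomorphism type. Conjecture (II)
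is false in that generality. Let $\Omega = \Omega_1 \sqcup \Omega_2$ with
infinite parts, and take the structure that colours a two-element set $S$ by
the number $|S \cap \Omega_1|$. In characteristic zero its algebra is the
subalgebra of $k[e_1,e_2]$ that is spanned by $1$, $e$ and all forms of degree
at least two. In this subalgebra $e$ divides $(ee_1)^2$ but not $ee_1$.
\end{rem}

\section{Unique factorization}

In this section $k$ has characteristic zero, so $\Bb(\Omega)$ is a unique
factorization domain with group of units $k^\times$. We denote by $G_{(F)}$
the pointwise stabilizer of a subset $F$ of $\Omega$.

\begin{defn}
A character $\chi \colon G \ra k^\times$ is \emph{smooth} if it is trivial on
$G_{(F)}$ for some finite set $F$.
\end{defn}

\begin{thm} \label{thm:ufd}
If $G$ has no finite orbits and no non-trivial smooth characters, then $A(G)$
is a unique factorization domain.
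\end{thm}

The theorem applies to every perfect group without finite orbits. If $G$ is
oligomorphic, then each $G_{(F)}$ has only finitely many double cosets, so
smooth characters have finite image. In that case it suffices that $G$ has no
finite orbits and no proper subgroups of finite index.

We follow the classical argument for the invariants of a group acting on a
factorial ring. The additional difficulty is that the factors are only germs.
They cannot be lifted one at a time: if $x$ is the indicator function of a
point, then $x^2 = 0$ and $e^2 = (e+x)(e-x)$. However, lifts are unique if we
keep track of multiplicities.

\begin{lem} \label{lem:rigid}
Let $Y$ be an infinite set and let $q_i, q_i' \in B(Y)$ for
$1 \leq i \leq s$. Assume that $q_i$ and $q_i'$ have the same germ $b_i$,
that $\deg q_i = \deg q_i' = \deg b_i > 0$ and that the $b_i$ are pairwise
coprime. If
$$ \prod_i q_i^{m_i} = \prod_i (q_i')^{m_i} $$
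for some positive integers $m_i$, then $q_i = q_i'$ for all $i$.
\end{lem}
\begin{proof}
Otherwise there is a finite set $T$ such that one of the germs
$u_i = D_T(q_i') - D_T(q_i)$ is non-zero. We choose $T$ minimal under
inclusion. It is not empty.

We apply $D_T$ to both products and expand with \eqref{eq:leibniz}, writing
the powers as products. The summands correspond to the ways of distributing
$T$ among the factors. If no factor receives all of $T$, then by minimality
the summand is the same on both sides. We subtract the two expansions and
divide by $\prod_i b_i^{m_i - 1}$. This leaves
$$ \sum_i m_i u_i \prod_{j \neq i} b_j = 0. $$
As the $b_j$ are pairwise coprime and $m_i \neq 0$ in $k$, the germ $b_i$
divides $u_i$. But $\deg u_i \leq \deg b_i - |T| < \deg b_i$, so all $u_i$
vanish. This contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ufd}]
Let $f \in A(G)$ have positive degree. The group $G$ permutes the prime
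factors of $\bar{f}$, taken up to scalars, and it preserves their
multiplicities. Let $b_1,\ldots,b_s$ be the products over the orbits of this
action. After rescaling $f$ we have
$$ \bar{f} = \prod_i b_i^{m_i}, \qquad \sigma b_i = \chi_i(\sigma)b_i $$
for characters $\chi_i$ of $G$ with $\prod_i \chi_i^{m_i} = 1$. Choose
representatives $q_i$ of the $b_i$ with $\deg q_i = \deg b_i$, and a finite
set $F$ such that $f = \prod_i q_i^{m_i}$ on $\Omega \setminus F$.

For $\sigma \in G$ put $q_{i,\sigma} = \chi_i(\sigma)^{-1}\sigma q_i$. This
function has the germ $b_i$, and
$$ f = \prod_i q_{i,\sigma}^{m_i} \quad \text{on } \Omega \setminus \sigma F. $$
By Lemma \ref{lem:rigid} the functions $q_{i,\sigma}$ and $q_{i,\tau}$ agree
on $Y = \Omega \setminus (\sigma F \cup \tau F)$. By Lemma \ref{lem:neumann}
every finite set $S$ is disjoint from some $\sigma F$. Hence
$$ Q_i(S) = q_{i,\sigma}(S) \quad \text{for } S \cap \sigma F = \varnothing $$
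defines an element $Q_i$ of $B(\Omega)$ with germ $b_i$.

The identity $\tau q_{i,\sigma} = \chi_i(\tau)q_{i,\tau\sigma}$ implies
$\tau Q_i = \chi_i(\tau)Q_i$ for all $\tau \in G$. If we choose $S$ with
$Q_i(S) \neq 0$, then we see that $\chi_i$ is trivial on $G_{(S)}$. Thus
$\chi_i$ is smooth, hence trivial, and $Q_i$ lies in $A(G)$. Since $A(G)$
embeds into $\Bb(\Omega)$, we get $f = \prod_i Q_i^{m_i}$.

It remains to show that $Q_i$ is prime in $A(G)$. If it divides a product
$gh$, then one prime factor of $b_i$ divides $\bar{g}$ or $\bar{h}$, say
$\bar{g}$. As $\bar{g}$ is invariant, all prime factors of $b_i$ divide
$\bar{g}$. They are distinct, so $b_i$ divides $\bar{g}$. By Lemma
\ref{lem:descent} the element $Q_i$ divides $g$ in $A(G)$.
\end{proof}

Two examples show the limits of Theorems \ref{thm:main} and \ref{thm:ufd}.

\begin{itemize}
\item
The condition on characters cannot be dropped. Let $k = \C$, and let $G$ be
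the extension of $\prod_{i=1}^3 \Sym(\Omega_i)$ by a cyclic permutation of
three infinite sets of the same size. Then
$$ A(G) = \C[e_1,e_2,e_3]^{\Z/3} = \C[e,u^3,uv,v^3], $$
where $u$ and $v$ are eigenvectors for the two primitive third roots of
unity. The relation $u^3v^3 = (uv)^3$ shows that this ring is not factorial.

\item
Divide $\Omega = \Q/\Z$ into four dense colour classes with indicator
functions $e_1,\ldots,e_4$. Let $G$ consist of the permutations that preserve
the colours and the cyclic order. By a back-and-forth argument the orbits on
finite subsets are the necklaces in four colours.

A smooth character is trivial on all elements that fix some arc pointwise,
because any finite set can be moved into the arc. Every $\sigma \in G$ is a
product $\tau \cdot \tau^{-1}\sigma$ of two such elements: choose $\tau$ to
agree with $\sigma$ on a short arc $J$ and to be the identity near a point
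outside $J \cup \sigma J$. Hence $A(G)$ is factorial.

For distinct colours $a,b,c$ let $w_{abc} \in A(G)_3$ be the cyclic
orientation $\pm 1$ on triples with these three colours, and zero elsewhere.
The cocycle identity for the orientation says that
$$ e_1w_{234} - e_2w_{134} + e_3w_{124} - e_4w_{123} = 0. $$
The orbit of a pair only depends on its colours, so the elements of degree
three in the ideal $(e_1,e_2,e_3)$ do not distinguish the two orientations of
a triple. Therefore this ideal contains $e_4w_{123}$ but neither $e_4$ nor
$w_{123}$. Thus an ideal with several generators of degree one need not be
prime, and $A(G)$ is not a polynomial ring on homogeneous generators.
\end{itemize}

\section{Free orbit algebras}

The field $k$ is arbitrary again. Let $G$ be oligomorphic without finite
orbits. A subset of $X_\Omega(I)$ is \emph{definable} if it is invariant
under $G_{(F)}$ for some finite set $F$. An \emph{invariant type} on $I$ is a
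$G$-invariant ultrafilter in the Boolean algebra of definable subsets of
$X_\Omega(I)$.

\begin{thm} \label{thm:types}
Assume that for every finite set $I$ every $G$-orbit in $X_\Omega(I)$ is a
member of an invariant type. Then $A(G)$ is a free divided power algebra. In
particular it is a polynomial ring in characteristic zero.
\end{thm}
\begin{proof}
Let $Y(I)$ be the set of invariant types on $I$. We can push ultrafilters
forward along the restriction maps of $X_\Omega$, so $Y$ is a contravariant
functor on finite sets and injections.

Let $t \in Y(I)$ and let $S \subset \Omega$ be finite. Then $t$ contains the
set of all $x$ with $x(I) \cap S = \varnothing$. Otherwise it would contain
one of the sets $\{x \mid x(i) = \omega\}$, and by invariance $G$ would fix
$\omega$. For $f \in A(G)$ the function $x \mapsto f(x(I) \cup S)$ takes
finitely many values and its level sets are definable. Exactly one of them
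belongs to $t$, and we call the corresponding value $D_t(f)(S)$. As $t$ is
invariant, this defines a linear map
$$ D_t \colon A(G) \ra A(G) $$
of degree $-|I|$. It does not change if we relabel $I$.

For fixed $S$ the identities in the proof of Lemma \ref{lem:leibniz} hold for
all $T = x(I)$ that are disjoint from $S$, and they only have finitely many
terms. We can therefore choose $x$ such that all terms take the values
selected by $t$. This shows that \eqref{eq:leibniz} and \eqref{eq:chain} hold
for $D_t$, with $f$ in place of $\bar{f}$ and with the restrictions of $t$ to
subsets of $I$ in place of the subsets of $T$.

Applying $\varepsilon$ to these formulae shows that
$$ \iota \colon A(G) \ra B(Y), \qquad \iota(f)(t) = \varepsilon(D_t(f)) $$
is a map of divided power algebras. If $t$ contains a given orbit, then
$\iota(f)(t)$ is the value of $f$ on that orbit, so $\iota$ is injective by
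assumption. For a linear form $\varphi$ on $A(G)_d$ that vanishes on
decomposables we put $(\partial f)(t) = \varphi(D_t(f))$. The calculation in
the proof of Theorem \ref{thm:free} only uses \eqref{eq:leibniz},
\eqref{eq:chain} and \eqref{eq:phi}. It shows that $\partial$ is a divided
derivation along $\iota$ that extends $\varphi$, and Lemma
\ref{lem:criterion} gives the claim.
\end{proof}

\begin{rem}
The hypothesis holds if the closure of $G$ in $\Sym(\Omega)$ is extremely
amenable: the closure acts continuously on the non-empty compact space of
ultrafilters that contain a given orbit, so it has a fixed point there. By
\cite{KPT} the automorphism group of the Fra\"iss\'e limit of a Ramsey class
of ordered structures is extremely amenable. The hypothesis also holds for
the random graph, where we can take the type of a tuple that has no edges to
any given vertex.
\end{rem}

We close with an example in which generators can be written down. We view a
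graph on $I$ as a function $s$ from the two-element subsets of $I$ to
$\{\pm 1\}$. A \emph{two-graph} on $I$ is a class of graphs under the
switching operations $s_{ij} \mapsto \eta_i\eta_js_{ij}$ with
$\eta_i = \pm 1$. Let $G$ be the automorphism group of the countable
universal homogeneous two-graph, so that $X_\Omega(I)/G$ is the set of
two-graphs on $I$. Cameron asked whether $A(G)$ is a polynomial ring (see
\cite{C97,C09}). The duality between two-graphs and \emph{even} graphs, in
which all vertices have even degree, is classical \cite{MS,C77}. On the level
of shuffle algebras it also determines the product.

\begin{prop} \label{prop:twographs}
If the characteristic of $k$ is not $2$, then the orbit algebra of two-graphs
is a free divided power algebra with one generator for each isomorphism class
of connected even graphs.
\end{prop}
\begin{proof}
The characters $c_\Lambda(s) = \prod_{ij \in \Lambda} s_{ij}$, where
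$\Lambda$ runs over the sets of edges on $I$, form a basis of the functions
on graphs. They are eigenvectors for switching, and $c_\Lambda$ is invariant
precisely if $\Lambda$ is even. So the $c_\Lambda$ with $\Lambda$ even form a
basis of the functions on two-graphs. This basis is permuted by bijections of
$I$, and in the shuffle algebra we have
$c_\Lambda \cdot c_{\Lambda'} = c_{\Lambda \sqcup \Lambda'}$.

Hence $A(G)$ has a basis consisting of the sums $[\Lambda]$ of the
$c_{\Lambda'}$ over all graphs $\Lambda'$ on $\{1,\ldots,n\}$ that are
isomorphic to a given even graph $\Lambda$. Let the $\Lambda_i$ represent the
isomorphism classes of connected even graphs, including the single vertex. If
$\Lambda$ has $a_i$ components isomorphic to $\Lambda_i$, then
$$ [\Lambda] = \prod_i \gamma_{a_i}([\Lambda_i]), $$
because every $c_{\Lambda'}$ with $\Lambda' \cong \Lambda$ occurs exactly
once on the right-hand side and no other term occurs.
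\end{proof}

\end{document}
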